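\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{The vertex splitting model beyond Markov branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vertex splitting model of randomly growing trees with general weights. Whenever the growth does not explode in continuous time, we prove that the finite volume measures converge to an explicit measure on trees with a single spine. For every finite maximum degree $D$, the Hausdorff dimension is almost surely $\lambda/\mu$ and the spectral dimension is almost surely $2\lambda/(\lambda+\mu)$, where $\lambda$ and $\mu$ are the top eigenvalues of explicit matrices of order $D$ and $D-1$. The fractal dimension is also $\lambda/\mu$, which proves a prediction of David, Dukes, Jonsson and Stef\'ansson. When $\mu>0$, the rescaled trees converge almost surely to a compact real tree of dimension $\lambda/\mu$.

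The results on dimensions extend to a wide class of weights with $D=\infty$, but not to all: we construct a model with linear splitting weights which has no Hausdorff dimension. We also find the almost sure dimensions of the attachment and grafting model for all its parameters with $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

Many random trees in physics and biology are defined by a local rule of growth. The vertex splitting model of David, Dukes, Jonsson and Stef\'ansson \cite{vs} is a very general rule of this kind. Stef\'ansson \cite{ag} singled out a family of its weights, the attachment and grafting model or ag--model, whose trees have the Markov branching property. He used this property to construct the infinite volume limit and to calculate its annealed Hausdorff dimension. In this paper we treat general weights, for which Markov branching is not available.

The trees are planar and have a root $r$ of degree one. The parameters are a maximum degree $D\in\{3,4,\ldots\}\cup\{\infty\}$, a root weight $w_r$ and partitioning weights $w_{i,j}=w_{j,i}\geq0$, which vanish unless $1\leq i,j,i+j-2\leq D$. The splitting weights are
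\begin{equation}
w_k=\frac k2\sum_{j=1}^{k+1}w_{j,k+2-j}.
\end{equation}
We start from any finite tree with degrees at most $D$. Each step adds one edge, by selecting
\begin{itemize}
\item[(a)] the root, with relative probability $w_r$, and inserting a vertex of degree two next to it, or
\item[(b)] another vertex, with relative probability $w_k$ if its degree is $k$, and replacing it by two adjacent daughters. The first daughter receives $j-1$ consecutive edges, in a uniformly random position, with probability proportional to $w_{j,k+2-j}$. The second receives the rest.
\end{itemize}
Let $T_n$ be the tree when it has $n$ edges and let $\nu_n$ be its law. As in \cite{vs}, we assume throughout that
\begin{equation}\label{standing}
w_r>0\qquad\text{and}\qquad w_{1,k}>0\quad\text{for all integers }2\leq k\leq D .
\end{equation}
Thus vertices of degree one can split, and every degree up to $D$ can be reached. The splitting weights need not be linear.

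Our main results are as follows. The measures $\nu_n$ converge to a measure on trees with one infinite spine, provided only that the model does not explode. When $D<\infty$, with no further condition on the weights, the Hausdorff, fractal and spectral dimensions exist and satisfy
\[
d_H=d_f=\frac\lambda\mu,\qquad d_s=\frac{2d_H}{1+d_H},
\]
where $\lambda$ and $\mu$ are the eigenvalues defined in Section \ref{s:bp}. If $\mu>0$ the trees also have an almost sure scaling limit. For $D=\infty$ we prove these statements under conditions on the splitting of large vertices, and we show that some such condition is necessary.

\subsection{Relation to earlier work}
An eigenvalue formula for $d_f$ was derived in \cite{vs} from a scaling hypothesis, together with a mean field hypothesis when the splitting weights are not linear. The conclusions of \cite{ag} raise three further problems for the general model: convergence of the measures, the relation between $d_s$ and $d_H$, and the scaling limit. To our knowledge, the rigorous results on general weights have so far concerned the degree densities, see Stef\'ansson and Th\"ornblad \cite{st}.

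More is known in special cases. The almost sure dimensions of the ag--model were found in \cite{ag} for caterpillars and by Stef\'ansson and Zohren \cite{sz} for a larger range of parameters; they left the full range open. For Markov branching trees, Haas and Miermont \cite{hm} obtained scaling limits, and Pagnard \cite{pagnard} obtained local limits and volume growth. S\'enizergues \cite{sen} proved almost sure scaling limits for growth rules with a preferential attachment structure. Apart from the root, the model with $w_k=1$ and uniform partitioning weights is the dual tree of the homogeneous recursive lamination of Curien and Le Gall \cite{clg}. Broutin and Sulzbach \cite{bs,bs2} proved that its scaling limit exists and has dimension three.

We borrow several ideas. The passage to continuous time is the classical embedding of urns in branching processes \cite{an}. Following the fragments between two marked points, one of them uniform, is a method of \cite{clg}. Dimensions are ratios of growth rates also in graph substitution systems, where all replacements are simultaneous \cite{li}. Our random walk estimates follow Barlow and Kumagai \cite{bk} and are applied to the hulls of \cite{sz}.

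\subsection{Outline}
Section \ref{s:ct} describes the model in continuous time and Section \ref{s:bp} introduces the branching processes which govern volumes and distances. Section \ref{s:conv} treats the convergence of the measures, Section \ref{s:dim} the dimensions and Section \ref{s:sl} the scaling limit. Estimates on the branching processes are in Appendix \ref{a:est}, and the theorems are proved in Appendix \ref{a:proofs}.

\section{Growth in continuous time}\label{s:ct}

Let the vertices split independently. For each of the $k$ corners at a non--root vertex of degree $k$, and each $1\leq j\leq k+1$, the vertex passes the $j-1$ half--edges following that corner to its first daughter at rate $w_{j,k+2-j}/2$. The root splits at rate $w_r$. Call the resulting process $T(t)$. If $\tau_n$ is the time at which it reaches $n$ edges, we may take $T_n=T(\tau_n)$. A split is an \emph{attachment} if one daughter has degree one and a \emph{grafting} if one daughter has degree two. These occur at rate $kw_{1,k+1}$ and at rate at most $kw_{2,k}$, respectively.

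The descendants of a non--root vertex of degree $k$ after time $t$ form a subtree with $k$ dangling half--edges. We call it a \emph{$k$--cell} of age $t$, denote it by $\cell_k(t)$ and call these half--edges its \emph{legs}. The path which joins two legs is a \emph{crossing}, and its length is its number of vertices. Vertices which are alive at the same time have independent cells. The model is \emph{non--explosive} if all cells are almost surely finite at all times.

The root emits independent $2$--cells at the times of a Poisson process of rate $w_r$. By the cell of the root we mean the root together with the chain of cells which it has emitted. Every other vertex of degree one, called a \emph{leaf}, behaves in the same way with rate $w_1$.

We write $|\cdot|$ for the number of non--root vertices. We put $N_k(t)=|\cell_k(t)|$ and let $L(t)$ be the length of the crossing of $\cell_2(t)$. The $L^p$ norm is denoted by $\|\cdot\|_p$. The positive constants $c,C$ may depend on the model and on auxiliary parameters such as $p$. They do not depend on time, nor on the initial degree of a cell unless this is indicated.

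\section{Two branching processes}\label{s:bp}

The vertices of a cell form a multitype branching process, the \emph{vertex process}, in which the type is the degree. Its mean generator is
\begin{equation}
\bN_{kj}=k\,w_{j,k+2-j}-w_k\delta_{kj},\qquad 1\leq k,j\leq D.
\end{equation}
The vertices of a crossing form another one, the \emph{path process}. Here a vertex has type $(k,i)$, $1\leq i<k$, if it has degree $k$ and the crossing leaves it $i$ steps clockwise from where it enters. We will compare the path process with the smaller matrix
\begin{equation}
\bL_{kj}=(2k-j)\,w_{j,k+2-j}-w_k\delta_{kj},\qquad 2\leq k,j\leq D.
\end{equation}
A finite matrix with non--negative off--diagonal entries has a real eigenvalue which exceeds the real parts of all its other eigenvalues. We call it the \emph{top eigenvalue}. For $D<\infty$, let $\lambda$ and $\mu$ be the top eigenvalues of $\bN$ and $\bL$. For $D=\infty$, define each of them as the supremum of zero and of the top eigenvalues of the truncations to degrees at most $m$, $m\geq2$.

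\begin{proposition}\label{p:reduce}
Let $A$ be the mean generator of the path process. The truncations $A_m$ and $\bL_m$ have the same top eigenvalue, and $A$ is irreducible if $\bL$ is. If the initial type is uniform among those of degree $k$, the mean number of particles of type $(j,l)$ at time $t$ does not depend on $l$.
\end{proposition}

\begin{proof}
Each of the $k$ arcs of $j-1$ consecutive half--edges is passed to a daughter at total rate $w_{j,k+2-j}$. This daughter is on the crossing if the arc contains one or both of the half--edges used by the crossing. Counting the arcs of each kind, we find that $(k,i)$ produces $(j,l)$ at rate
\[
w_{j,k+2-j}\Big(2\cdot\one_{\{l\leq i\leq l+k-j\}}+(j-l-1)\one_{\{i=l\}}+(l-1)\one_{\{i=l+k-j\}}\Big).
\]
The sum over $1\leq i<k$ is $(2k-j)w_{j,k+2-j}$, also when $j=k+1$. Hence $JA_m=\bL_mJ$, where $J_{k,(j,l)}=\delta_{kj}$, and so $Je^{tA_m}=e^{t\bL_m}J$. The top eigenvalue of a matrix $M$ is the exponential growth rate of the sum of the entries of $e^{tM}$, which gives the first claim. Letting $m\to\infty$ gives the last one. If $\bL_{kj}>0$ and $j\neq k$, every type of degree $k$ can produce some type of degree $j$. Attachments lead from the unique type of degree two to every type, and irreducibility follows.
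\end{proof}

The symmetry of the weights gives
\[
\sum_j\bL_{kj}(j-1)=\sum_j(j-1)(k+1-j)\,w_{j,k+2-j}\geq0 .
\]
For finite $D$ it follows that $\mu\geq0$, and that $\mu>0$ if $\bL$ is irreducible, e.g.\ if $w_{2,D}>0$.

To include the case $D=\infty$ we use the following conditions.
\begin{itemize}
\item[(G)] The weights $w_{1,k}$ and $w_{2,k}$ are bounded in $k$.
\item[(S)] The weights $w_{i,j}$ are bounded, and vanish when $\min\{i,j\}$ is large enough.
\end{itemize}
Condition (G) holds whenever $w_k=O(k)$, and it excludes explosion by Lemma \ref{l:deg}. Define
\begin{equation}
a=\limsup_{k\to\infty}w_{1,k},\qquad b=\begin{cases}0&\text{if (S) holds,}\\ a&\text{otherwise.}\end{cases}
\end{equation}
Our sharper results require that
\begin{itemize}
\item[(R)] (G) holds, $a<\lambda$, $b<\mu$, and either $D<\infty$ or $\bL$ is irreducible.
\end{itemize}
\emph{When $D<\infty$, conditions (G) and (S) always hold, $a=b=0$, and (R) just says that $\mu>0$.}

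Under (G), Lemma \ref{l:mean} and \eqref{vol} show that $0<\lambda<\infty$, $\mu\leq\lambda$ and $\E N_2(t)=e^{\lambda t+o(t)}$. If $b\leq\mu$ they also give $\E L(t)=e^{\mu t+o(t)}$. For linear splitting weights $N_2$ is a Yule process of rate $w_2$, and so $\lambda=w_2$.

In the ag--model all splits are attachments or graftings. Its splitting weights are linear with $w_2=1$, and $w_{2,2}=\alpha$ and $w_r=w_{2,k}=\alpha/2$ for $3\leq k\leq D$. For $D=\infty$ there is a second parameter $\gamma\in[0,1]$, with $a=1-\gamma$ and $w_1=\gamma-\alpha/2$. Thus \eqref{standing} holds if $0<\alpha<1$ and, for $D=\infty$, $\gamma>\alpha/2$. In that case $L$ is a Yule process of rate $\alpha$, so that $\lambda=1$, $\mu=\alpha$, and (S) and (R) hold.

\section{Convergence of the finite volume measures}\label{s:conv}

Let $0<S_1<S_2<\cdots$ be a Poisson process of rate $w_r$. Take independent $2$--cells of ages $S_1,S_2,\ldots$ and join them leg to leg, in this order, starting from a root. The resulting tree $T_\infty$ is locally finite and has exactly one \emph{spine}, i.e.\ one infinite self--avoiding path from the root. Let $\nu$ be its law, and let $B_R$ denote the ball of radius $R$ around the root.

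\begin{theorem}\label{th:conv}
Assume that the model is non--explosive. For every $R$, the law of $B_R(T_n)$ converges in total variation to that of $B_R(T_\infty)$. In particular $\nu_n\to\nu$ weakly in the topology of \cite{ag}.
\end{theorem}

At deterministic times $t\to\infty$ this convergence is immediate, by looking at the emissions of the root backwards from $t$. The point of the proof is that stopping at $\tau_n$ does not bias the neighbourhood of the root. No information on the growth rate of the tree is used.

\section{The Hausdorff dimension}\label{s:dim}

The Hausdorff dimension of an infinite tree and its annealed version are
\[
d_H=\lim_{R\to\infty}\frac{\log|B_R|}{\log R},\qquad \bar d_H=\lim_{R\to\infty}\frac{\log\langle|B_R|\rangle_\nu}{\log R},
\]
when the limits exist. Here $\langle\cdot\rangle_\nu$ is the expectation under $\nu$. We read $\lambda/0$ as $\infty$.

\begin{theorem}\label{th:haus}
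Let $D<\infty$, or more generally let (G) hold and $b\leq\mu$. Then $d_H=\lambda/\mu$, $\nu$--almost surely.
\end{theorem}

For $D=\infty$ this covers all weights with $w_k=o(k)$. It also covers the uniform partitioning weights $w_{j,k+2-j}=w_k/\binom{k+1}2$ with $w_k=o(k^2)$. For $D=3$ it gives, with $s=w_{2,2}-2w_{1,3}$,
\[
d_H=\frac{s+\sqrt{s^2+8w_{1,3}(w_{1,2}+3w_{2,3})}}{s+\sqrt{s^2+16w_{1,3}w_{2,3}}}.
\]
The mean volume of a ball can be found up to constant factors.

\begin{theorem}\label{th:ann}
Let (R) hold and let $\bL$ be irreducible. If $D=\infty$, assume also that
\begin{equation}\label{anncond}
\inf_kw_{2,k}>0\qquad\text{and}\qquad\limsup_{k\to\infty}\,(w_{1,k+1}-w_{2,k})<w_r .
\end{equation}
Then $cR^{\lambda/\mu}\leq\langle|B_R|\rangle_\nu\leq CR^{\lambda/\mu}$ for all $R\geq1$. In particular $\bar d_H=\lambda/\mu$.
\end{theorem}

In the ag--model, \eqref{anncond} becomes $a<\alpha$. This is exactly the condition of \cite[Theorem 5.1]{ag}, and it is shown there that the mean volume is infinite when it fails.

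\subsection{The fractal dimension}
Following \cite{vs,ag}, let
\[
R_T=\frac1{2|T|}\sum_{v\in T}d(r,v)\deg v,\qquad d_f=\lim_{n\to\infty}\frac{\log n}{\log\E R_{T_n}},
\]
where $d$ is the graph distance.

\begin{theorem}\label{th:frac}
Under the assumptions of Theorem \ref{th:haus}, $d_f=\lambda/\mu$. Moreover, both $R_{T_n}$ and $\diam T_n$ are $n^{\mu/\lambda+o(1)}$ almost surely.
\end{theorem}

For linear splitting weights and $D<\infty$, the prediction of \cite{vs}, as recalled in \cite[Section 5.1]{ag}, is that $1/d_f$ is the top eigenvalue of the $\binom D2\times\binom D2$ matrix
\[
\mathbf C_{ki,jn}=\frac1{w_2}\Big(w_{k,j+2-k}\big((j-i)\delta_{in}+i\delta_{n,j-k+i}\big)-w_k\delta_{kj}\delta_{in}\Big),
\]
with $1\leq i<k\leq D$ and $1\leq n<j\leq D$. Since $(j-i)i+i(j-k+i)=i(2j-k)$, we have $w_2\sum_n n\,\mathbf C_{ki,jn}=i\,\bL_{jk}$. As in the proof of Proposition \ref{p:reduce}, the top eigenvalue of $\mathbf C$ is therefore $\mu/w_2=\mu/\lambda$. Thus Theorem \ref{th:frac} proves the prediction.

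\subsection{The spectral dimension}
Let $p_n$ be the probability that a simple random walk started at the root is at the root after $n$ steps. The spectral dimension is $d_s=-2\lim_{n\to\infty}\log p_{2n}/\log n$.

\begin{theorem}\label{th:spec}
Under the assumptions of Theorem \ref{th:haus}, $d_s$ exists and equals $2\lambda/(\lambda+\mu)$, $\nu$--almost surely.
\end{theorem}

The ag--model is defined in \cite{ag} even when $w_1\leq0$. A short additional argument covers these parameters and settles the problem left open in \cite{sz}.

\begin{theorem}\label{th:ag}
In the ag--model with $0<\alpha\leq1$ and any $D$ and $\gamma$, $d_H=1/\alpha$ and $d_s=2/(1+\alpha)$ almost surely.
\end{theorem}

\subsection{A model with no Hausdorff dimension}
The condition $b\leq\mu$ cannot be dropped from Theorem \ref{th:haus}, and no other formula could hold in its place for all weights.

\begin{theorem}\label{th:counter}
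There are partitioning weights with $D=\infty$, $w_r=1$ and $w_k=k$ for all $k$, such that $\nu$--almost surely
\[
\liminf_{R\to\infty}\frac{\log|B_R|}{\log R}\leq21\qquad\text{and}\qquad\limsup_{R\to\infty}\frac{\log|B_R|}{\log R}=\infty .
\]
\end{theorem}

\section{The scaling limit}\label{s:sl}

We now regard $T_n$ as a rooted metric space, with the uniform probability measure on its vertices. Compact spaces of this kind form a complete metric space under the Gromov--Hausdorff--Prokhorov distance \cite{adh}.

\begin{theorem}\label{th:sl}
Let $D<\infty$ and $\mu>0$, or more generally let (R) hold. There is an integer $\kappa\geq0$, equal to zero if $\bL$ is irreducible, such that $T_n$ with distances divided by $n^{\mu/\lambda}(\log n)^\kappa$ converges almost surely in the Gromov--Hausdorff--Prokhorov topology. The limit is a compact real tree. Its Hausdorff dimension, in the sense of metric spaces, is almost surely $\lambda/\mu$.
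\end{theorem}

For finite $D$, the number $\kappa+1$ is the size of the largest Jordan block of the generator of the path process at the eigenvalue $\mu$.

\section{Conclusions}

The infinite volume limit of the vertex splitting model exists for all non--explosive weights satisfying \eqref{standing}. For bounded degrees, the almost sure dimensions and the scaling exponent are always determined by the two eigenvalues $\lambda$ and $\mu$. For unbounded degrees, distances can be created by the splitting of ever larger vertices, which no truncation of $\bL$ detects. This is the mechanism behind Theorem \ref{th:counter}. Our condition $b\leq\mu$ keeps it under control, but we do not claim that this particular condition is necessary. We have not treated explosive weights, nor the annealed dimension when $\bL$ is reducible.

\appendix

\section{Estimates for the branching processes}\label{a:est}

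We assume (G) in this appendix. Bounds on the drift of a non--negative quantity are turned into bounds on its mean in the usual way, by stopping after finitely many splits and using Fatou's lemma.

\begin{lemma}\label{l:deg}
The model is non--explosive. For $p\geq1$, $q>1$ and $a'>a$,
\begin{gather}
\Big\|\sum_{v\in\cell_k(t)}\deg v\Big\|_p\leq3ke^{Ct},\label{crude}\\
\E\sum_{v\in\cell_k(t)}(\deg v)^q\leq Ce^{qa't}\Big(k^q+\int_0^te^{-qa's}\,\E N_k(s)\,ds\Big).\label{powers}
\end{gather}
For all large $q$, the right hand side of \eqref{powers} is at most $Ck^qe^{qa't}$.
\end{lemma}

\begin{proof}
Let $V_\delta(k)=\max\{k-2,\delta\}$, where $0<\delta\leq1$. The sum $\sum_vV_\delta(\deg v)$ increases by at most $1+\delta$ in an attachment and by $\delta$ in a grafting. All other splits leave it unchanged. Take $\delta=1$, so that $k/3\leq V_1(k)\leq k$, and call the sum $X$. It increases by at most two at a time, at rate at most $CX$, so the drift of $X^p$ is at most $CX^p$. Since $X$ bounds the number of vertices, this proves non--explosion and \eqref{crude}.

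The sum $\sum_vV_1(\deg v)^q$ can also increase only in attachments and graftings, since $x^q+y^q\leq(x+y)^q$. A vertex of degree $j\geq3$ contributes to its drift at most
\[
jw_{1,j+1}\big((j-1)^q-(j-2)^q+1\big)+jw_{2,j}\leq qa'V_1(j)^q+C ,
\]
and one of degree at most two contributes at most $C$. This gives \eqref{powers}. The last statement follows from \eqref{crude} with $p=1$.
\end{proof}

We treat the two branching processes together. Let $Z$ be either of them, started from one particle of type $x$, and let $Z_t(g)$ be the sum of $g$ over the particles at time $t$. Let $A$ be the mean generator and $m_tg(x)=\E Z_t(g)$. Put $\rho=\lambda$ or $\rho=\mu$, accordingly. The size $Z_t(1)$ is non--decreasing, and every type can be reached from the type $o$ of degree two.

Let $\theta=0$ for the path process under (S), and $\theta=1$ in all other cases. Put $U(x)=(\deg x)^\theta$ and $\beta=\theta a$. Thus $\beta=a$ for the vertex process and $\beta=b$ for the path process. For $p\geq1$ and $\beta'>\beta$ we have:
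\begin{itemize}
\item[(F1)] $\|\sup_{s\leq t}Z_s(U)\|_p\leq CU(x)e^{Ct}$.
\item[(F2)] The maximum of $U$ over the particles at time $t$ has $L^p$ norm at most $CU(x)e^{\beta't}$.
\item[(F3)] There are a function $V$ with $cU\leq V\leq U$ and a finite set $F$ of types, such that $AV\leq\beta'V$ outside $F$.
\end{itemize}
For $\theta=1$, (F1) and (F2) follow from Lemma \ref{l:deg}, and (F3) holds with $V=V_\delta$ for small $\delta$. For $\theta=0$, let $w_{i,j}=0$ when $\min\{i,j\}>m$. A split which lengthens the crossing has a daughter of degree at most $m$ on the crossing. The rate of such splits is therefore at most some constant $\Gamma$ per particle. Comparison with a Yule process gives (F1), and (F2) is trivial. For (F3), let $F$ consist of the types of degree at most $m$, and let $V=\delta$ on $F$ and $V=1$ elsewhere. Then $AV\leq\delta\Gamma$ outside $F$.

\begin{lemma}\label{l:mean}
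We have $\rho<\infty$, and $m_t(x,x)\leq e^{\rho t}$ for all $x$ and $t$. Furthermore:
\begin{itemize}
\item[(i)] If $\sigma>\max\{\rho,\beta\}$, then $m_tU\leq Ce^{\sigma t}U$.
\item[(ii)] If $0<\sigma<\rho$ and $x=o$, then $\inf_te^{-\sigma t}Z_t(1)>0$ with positive probability.
\item[(iii)] Let $\rho>\beta$, and let $D$ be finite or $A$ irreducible. There are an integer $\kappa\geq0$ and a function $\psi$ with $0\leq\psi\leq CU$, $\psi(o)>0$ and $m_t\psi=e^{\rho t}\psi$, such that $\phi(t)=(1+t)^\kappa e^{\rho t}$ satisfies
\[
m_tU\leq C\phi(t)U,\qquad|m_t1-\phi(t)\psi|\leq\frac{C\phi(t)}{1+t}\,U .
\]
If $A$ is irreducible then $\kappa=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $e^{tA_m}$ counts the particles whose line of descent has stayed at degrees at most $m$, so it increases to $m_t$. Let $\rho_m$ be the top eigenvalue of $A_m$. These numbers increase with $m$ and are bounded by (F1). Since $e^{tA_m}(x,x)$ is supermultiplicative in $t$, it is at most $e^{\rho_mt}$. This proves the first statement.

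(i) Define $P(x,y)=(A(x,y)+w_{\deg x}\delta_{xy})/(\sigma+w_{\deg x})\geq0$ and $G=\sum_{n\geq0}P^n$. Decomposing by generations gives
\[
G(x,y)=(\sigma+w_{\deg y})\int_0^\infty e^{-\sigma t}m_t(x,y)\,dt ,
\]
so $G(x,x)<\infty$. Take $V$ and $F$ from (F3) with $\beta'=\sigma$. Then $PV\leq V$ outside $F$. Let $K(x,y)$ be the total $P$--weight of the paths from $x$ to $y\in F$ which meet $F$ only at their end. Iteration gives $KV\leq V$, and so $PK$ has finite entries.

Cut a path between two points of $F$ at its last visit to its starting point, then at its next visit to $F$, and repeat. This ends after at most $|F|$ rounds, and each round contributes finite factors $G(z,z)$ and $PK(z,z')$. Thus $G$ is finite on $F\times F$, and $G\one_F=KG\one_F\leq CV$. For large $C'$, the function $f=V+C'G\one_F$ satisfies $Pf\leq f$ everywhere, that is $Af\leq\sigma f$. Hence $m_tf\leq e^{\sigma t}f$, and $f$ is comparable to $U$.

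(ii) Choose $m$ with $\rho_m>\sigma$. The trace of $e^{tA_m}$ shows that $m_u(y,y)>e^{\sigma u}$ for some $y$ and $u$. The particles whose ancestors have type $y$ at all multiples of $u$ form a Galton--Watson process with this mean and with finite variance. Its martingale limit is positive with positive probability. The claim follows since $y$ can be reached from $o$ and $Z_t(1)$ is monotone.

(iii) For $D<\infty$, the Jordan form gives $e^{tA}=\phi(t)(\Pi+O(1/(1+t)))$ with $\Pi\geq0$, $\Pi\neq0$ and $e^{tA}\Pi=e^{\rho t}\Pi$. Take $\psi=\Pi1$. Then $\psi(o)=e^{-\rho}m_1\psi(o)>0$. If $A$ is irreducible, $\rho$ is simple.

Let $D=\infty$, and take $V$ and $F$ from (F3) with $\beta<\beta'<\rho$. For $\rho_m>\beta'$, let $\psi_m\geq0$ be a top eigenvector of $A_m$ with $\max\psi_m/V=1$. At a point of maximum, $\rho_mV=A_m\psi_m\leq AV$, so this point lies in $F$. The rows of $A$ have finite support. A subsequential pointwise limit $\psi$ therefore satisfies $A\psi=\rho\psi$, $0\leq\psi\leq V$ and $\psi\neq0$. By irreducibility $\psi>0$. By (F1) the local martingale $e^{-\rho t}Z_t(\psi)$ is a martingale.

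It follows that $Q_t(x,y)=e^{-\rho t}m_t(x,y)\psi(y)/\psi(x)$ is the semigroup of an irreducible, non--explosive Markov chain on a countable set. Its generator $Q$ satisfies $Q\tilde V\leq-(\rho-\beta')\tilde V+C\one_F$, where $\tilde V=V/\psi\geq1$. By \cite[Theorem 5.2]{dmt}, such a chain has a stationary law $\pi$ with $\pi(\tilde V)<\infty$, and $|Q_tg-\pi(g)|\leq Ce^{-ct}\tilde V$ whenever $|g|\leq\tilde V$. Apply this to $V/\psi$ and to a multiple of $1/\psi$, and then multiply $\psi$ by $\pi(1/\psi)$.
\end{proof}

The mean degree in a $2$--cell is two, so at least half of its vertices have degree one or two. For the vertex process we also have $m_t(2,1)m_1(1,2)\leq m_{t+1}(2,2)$ and $m_1(2,k)\E N_k(t)\leq\E N_2(t+1)$. The first statement of the lemma therefore gives, with no condition on $a$,
\begin{equation}\label{vol}
\E N_k(t)\leq C_ke^{\lambda t},\qquad\E|T(t)|\leq Ce^{\lambda t}.
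\end{equation}
In the second bound we integrated over the cells emitted by the root and used $\lambda>0$, which holds because $m_1(1,1)>1$. It follows that $\kappa=0$ for the vertex process in (iii). Part (ii) and $L\leq N_2$ give $\mu\leq\lambda$.

\begin{lemma}\label{l:mom}
Let $\phi(t)=(1+t)^\kappa e^{\sigma t}$ with $\sigma>\beta$ and $\kappa\geq0$. Assume only (F1), (F2) and $m_tU\leq C\phi(t)U$. There is an $\eta>0$ such that, for $p\geq2$, $|g|\leq U$ and integers $0\leq s\leq t$,
\[
\|Z_t(U)\|_p\leq CU(x)\phi(t),\qquad\|Z_t(g)-Z_s(m_{t-s}g)\|_p\leq CU(x)\phi(t)e^{-\eta s}.
\]
\end{lemma}

\begin{proof}
For an integer $i<t$ put $i'=\min\{i+1,t\}$ and $\Delta_i=Z_{i'}(m_{t-i'}g)-Z_i(m_{t-i}g)$. Given the particles at time $i$, this is a sum of independent centred terms, one for each particle $y$. By (F1) their $L^p$ norms are at most $C\phi(t-i)U(y)$. Fix $\beta<\beta'<\sigma$. The Marcinkiewicz--Zygmund inequality, followed by Cauchy--Schwarz and (F2), gives
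\begin{equation}\label{delta}
\|\Delta_i\|_p\leq C\phi(t-i)\big\|Z_i(U^2)^{1/2}\big\|_p\leq C\phi(t)e^{-\sigma i}\Big(U(x)e^{\beta'i}\|Z_i(U)\|_p\Big)^{1/2}.
\end{equation}
Let $u_t=\sup_{s\leq t}\|Z_s(U)\|_p/(U(x)\phi(s))$, which is finite. Summing \eqref{delta} over $i$ with $g=U$ gives $u_t\leq C+Cu_t^{1/2}$. This proves the first bound. Insert it in \eqref{delta} and sum over $i\geq s$ to get the second, with any $\eta<(\sigma-\beta')/2$.
\end{proof}

Call $\phi$ \emph{admissible} for $Z$ if either $\phi(t)=e^{\sigma t}$ with $\sigma>\max\{\rho,\beta\}$, or Lemma \ref{l:mean}(iii) applies and $\phi$ is the function given there. In the second case we put $\sigma=\rho$. In both cases $\sigma>\beta$ and $\phi(t-s)\leq e^{-\sigma s}\phi(t)$.

\begin{lemma}\label{l:sup}
If $\phi$ is admissible, then $\|\sup_tZ_t(1)/\phi(t)\|_p\leq CU(x)$ for every $p$. In the second case, $Z_t(1)/\phi(t)$ converges almost surely to a limit $W$ with $\E W=\psi(x)$.
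\end{lemma}

\begin{proof}
In the first case, apply Lemmas \ref{l:mean}(i) and \ref{l:mom} with a slightly smaller $\sigma$, sum over integer times and use monotonicity.

In the second case let $W_s=e^{-\rho s}Z_s(\psi)$. Lemma \ref{l:mom} gives $\|W_{s+1}-W_s\|_p\leq CU(x)e^{-cs}$ for integers $s$. So $W_s$ converges in $L^p$, at an exponential rate, to a limit $W$ of mean $\psi(x)$. By Lemma \ref{l:mean}(iii),
\[
\Big|\frac{Z_s(m_{t-s}1)}{\phi(t)}-W_s\Big|\leq C\,\frac{1+s}{1+t}\,e^{-\rho s}Z_s(U).
\]
Taking $s=\lfloor\log^2(1+t)\rfloor$ and using both bounds of Lemma \ref{l:mom}, we get
\[
\|Z_t(1)/\phi(t)-W\|_p\leq CU(x)(1+t)^{-1/2}.
\]
For $p>2$ the $p$-th powers are summable over $t\in\eps\mathbb N$, for every $\eps>0$. Both claims follow by monotonicity of $Z_t(1)$.
\end{proof}

The last estimate passes from single crossings to diameters. From here on, $\theta$ refers to the path process.

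\begin{lemma}\label{l:diam}
Let $\phi$ be admissible for the path process and let $b<b'<\sigma$. For a vertex $v$, possibly the root, let $H_v$ be the supremum over $t$ of the number of vertices on the longest path in its cell of age $t$, divided by $\phi(t)$. For all large $p$,
\begin{equation}\label{diam}
\E H_v^p\leq C(\deg v)^{\theta p+1},\qquad\E\sum_{u\in\cell_k(t)}(\deg u)^{\theta p+1}\leq Ck^{\theta p+1}e^{pb't}.
\end{equation}
\end{lemma}

\begin{proof}
The second bound is the last statement of Lemma \ref{l:deg} if $\theta=1$. If $\theta=0$ it follows from the first moment in \eqref{crude}.

Let $v\neq r$ have degree $k$ and fix one of its legs. Seen from this leg, the cell of each descendant has an entrance leg. Let $u$ be a descendant at an integer time $i$, and $z$ a descendant of $u$ at time $i+1$. Each vertex $y$ which lies strictly between the entrance of $u$ and $z$ at time $i+1$ determines a crossing of its own cell. Let $L_y^*$ be the supremum over $s$ of the length of this crossing at age $s$, divided by $\phi(s)$. Put $\Theta_u=\max_z\sum_yL_y^*$. By Lemma \ref{l:sup} and Minkowski's inequality, given the tree at time $i$,
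\begin{equation}\label{Theta}
\E\Theta_u^p\leq C\,\E\sum_z\Big(\sum_y(\deg y)^\theta\Big)^p\leq C(\deg u)^{\theta p+1}.
\end{equation}
For $\theta=1$ the last step is \eqref{crude}. For $\theta=0$, consider $\Psi=\sum_f(1+d_f)^p$. Here $f$ runs over the edges and legs of the cell of $u$, and $d_f$ is the number of vertices between the entrance and $f$. Each $d_f$ increases by one at rate at most $\Gamma d_f$. By (S), a vertex $y$ creates a new edge $f'$ at rate at most $C\deg y$, and $d_{f'}\leq d_f+1$ for each of the $\deg y$ edges or legs $f$ at $y$. So the drift of $\Psi$ is at most $C\Psi$. Initially $\Psi\leq2^p\deg u$, and \eqref{Theta} follows.

Now take a vertex at an integer time $t$, with ancestors $z_0,\ldots,z_t$ at the integer times. Cut the path from the fixed leg to $z_t$ where it enters the cells of $z_1,\ldots,z_t$. The piece between the entrances of $z_i$ and $z_{i+1}$ has at most $\phi(t-i-1)\Theta_{z_i}$ vertices. Diameters are monotone in time, so
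\[
H_v\leq C+C\sum_{i\geq0}e^{-\sigma i}\max_{u\in\cell_k(i)}\Theta_u .
\]
By \eqref{Theta} and the second bound in \eqref{diam}, the maximum has $L^p$ norm at most $Ck^{\theta+1/p}e^{b'i}$. This proves the first bound for $v\neq r$. Finally $H_r\leq1+\sum_ie^{-\sigma s_i}H_i$, where $s_i$ are the emission times and $H_i$ belong to the emitted cells. The norms $\|e^{-\sigma s_i}\|_p$ decay geometrically, which gives the bound for the root.
\end{proof}

\section{Proof of main theorems}\label{a:proofs}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Fix $u>0$. At time $t\geq u$, let $Y_t$ be the ordered list of the cells emitted by the root during $(t-u,t]$. Call all other non--root vertices \emph{old}. Let $O_t$ be their number and $\Omega_t$ their total splitting rate. For fixed $t$, the list $Y_t$ is independent of $(O_t,\Omega_t)$. It has the law of the list $Y$ of those cells of $T_\infty$ for which $S_i<u$.

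Let $E_n$ be the event that $\tau_n>u$ and that the vertex which splits at time $\tau_n$ is old. By the compensation formula, for every list $y$,
\begin{align*}
\PP(E_n,\,Y_{\tau_n}=y)&=\int_u^\infty\E\big[\Omega_t\one_{\{Y_t=y,\;O_t=n-1-|y|\}}\big]\,dt\\
&=\PP(Y=y)\;\E\int_u^\infty\Omega_t\one_{\{O_t=n-1-|y|\}}\,dt .
\end{align*}
The last expectation is the mean number of splits of old vertices at which $O_t$ leaves the value $n-1-|y|$. Since $O_t$ never decreases, it is at most one. Thus $\PP(E_n,Y_{\tau_n}=y)\leq\PP(Y=y)$ for all $y$, and the total variation distance between the two laws is at most $\PP(E_n^c)$.

To bound this probability, fix $s$ and let $l_s$ be the number of leaves of $T(s)$. After time $s$, the root and these leaves together emit a Poisson stream of $2$--cells at rate $w_r+l_sw_1$. We may first generate the stream and all cells, and afterwards assign each member of the stream to the root, independently, with probability $w_r/(w_r+l_sw_1)$. The time $\tau_n$ does not depend on these assignments. Neither does the member, if any, which is born or grows at time $\tau_n$. On $E_n^c\cap\{\tau_n>s+u\}$ this member exists and is assigned to the root. Hence
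\[
\PP(E_n^c)\leq\PP(\tau_n\leq s+u)+\E\,\frac{w_r}{w_r+l_sw_1}.
\]
The first term tends to zero as $n\to\infty$, by non--explosion. The number of leaves never decreases and every cell emitted by the root eventually contains a leaf, so $l_s\to\infty$. Thus $\PP(E_n^c)\to0$.

A list of more than $R$ cells determines $B_R$. The probability that $Y$ is that long tends to one as $u\to\infty$, which completes the proof.
\end{proof}

A \emph{hull} of a tree with one spine is an initial segment of the spine together with all finite subtrees attached to it. The next lemma is deterministic.

\begin{lemma}\label{l:hull}
Let $G_t$ be increasing hulls of a locally finite tree with one spine. Let $G_t$ contain $\ell(t)$ edges of the spine and have height $h(t)$. Suppose that $|G_t|=e^{\lambda t+o(t)}$ and that $\ell(t)$ and $h(t)$ are $e^{\mu t+o(t)}$, where $\lambda>0$ and $\mu\geq0$. Then $d_H=\lambda/\mu$ and $d_s=2\lambda/(\lambda+\mu)$.
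\end{lemma}

\begin{proof}
The first claim follows from $B_{\ell(t)}\subseteq G_t\subseteq B_{h(t)}$.

Let $g(z)$ be the mean number of visits to $r$ up to time $2n$ by a walk started at $z$. A walk from $r$ makes on average at most $d(r,z)$ visits to $r$ before it hits $z$, so $g(r)\leq d(r,z)+g(z)$. By reversibility $\sum_zg(z)\deg z=2n+1$. Choose $z\in G_t$ with the smallest $g(z)$. Since $p_{2n}$ is non--increasing,
\[
np_{2n}\leq g(r)\leq h(t)+(2n+1)/|G_t| .
\]
The choice $e^{(\lambda+\mu)t}=n$ gives $p_{2n}\leq n^{-\lambda/(\lambda+\mu)+o(1)}$.

For the lower bound, let $\zeta$ be the exit time from $G_t$ and let $E_z$ denote the mean for a walk from $z$. For a walk from $r$, the mean number of visits to $z$ before $\zeta$ is $\deg z$ times the distance from the exit vertex to the spine vertex nearest to $z$. With $t'=(1-\eps)t$ this gives
\[
E_r\zeta\geq|G_{t'}|\,\big(\ell(t)+1-\ell(t')\big)\geq e^{(\lambda+\mu-\eps\lambda)t-o(t)}.
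\]
The commute time identity gives $\max_{z\in G_t}E_z\zeta\leq2(|G_t|+1)(2h(t)+1)=e^{(\lambda+\mu)t+o(t)}$. By the Markov property, $E_r\zeta\leq n+P_r(\zeta>n)\max_{z\in G_t}E_z\zeta$. Choose $t$ so that $n=e^{(\lambda+\mu-2\eps\lambda)t}$. Then $P_r(\zeta>n)\geq e^{-\eps\lambda t-o(t)}$. By reversibility and Cauchy--Schwarz,
\[
p_{2n}\geq\frac{P_r(\zeta>n)^2}{\sum_{z\in G_t}\deg z}\geq e^{-(1+2\eps)\lambda t-o(t)}.
\]
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:haus} and \ref{th:spec}]
Let $G_t\subset T_\infty$ consist of the root and the cells with $S_i\leq t$. It has the law of the cell of the root at age $t$. By \eqref{vol} and Lemma \ref{l:diam}, $\E|G_t|\leq Ce^{\lambda t}$ and $\E h(t)\leq Ce^{\sigma t}$ for each $\sigma>\mu$. Markov's inequality at integer times, the Borel--Cantelli lemma and monotonicity give $|G_t|\leq e^{\lambda t+o(t)}$ and $\ell(t)\leq h(t)\leq e^{\mu t+o(t)}$ almost surely.

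Let $0<\sigma<\lambda$. By Lemma \ref{l:mean}(ii), the number of cells with $(1-\eps)t\leq S_i\leq t$ and with at least $ce^{\sigma S_i}$ vertices is Poisson with mean at least $c\eps t$. By the Borel--Cantelli lemma it is positive for all large integers $t$. Hence $|G_t|\geq e^{\lambda t-o(t)}$. The same argument for crossings gives $\ell(t)\geq e^{\mu t-o(t)}$, which is trivial if $\mu=0$. Now apply Lemma \ref{l:hull}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ann}]
Lemma \ref{l:mean}(iii) applies to both processes with $\kappa=0$. For the hulls of the previous proof we thus have $\E|G_t|\geq ce^{\lambda t}$ for $t\geq1$, $\E|G_t|^2\leq Ce^{2\lambda t}$ and $\E h(t)\leq Ce^{\mu t}$. By Cauchy--Schwarz, the event $h(t)>Me^{\mu t}$ contributes at most $CM^{-1/2}e^{\lambda t}$ to $\E|G_t|$. Taking $M$ large and $R=Me^{\mu t}$ gives the lower bound.

For the upper bound, we first show that for each $\eps>0$ there is a $c_\eps\in(0,1)$ such that the path process satisfies
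\begin{equation}\label{short}
\PP\big(Z_t(1)<c_\eps e^{\mu t}\big)\leq\eps\qquad\text{for all $t$ and all initial types.}
\end{equation}
From any type, with probability bounded below, the crossing at time one has at least two vertices, one of them of degree two. For $D<\infty$ this follows from irreducibility and $\mu>0$, and for $D=\infty$ from $\inf_kw_{2,k}>0$. When this happens, set the vertex of degree two aside. In either case, repeat with a remaining vertex. Lemma \ref{l:sup} and $\psi(o)>0$ give a $c_0\in(0,1)$ such that each round, given the earlier ones, has probability at least $c_0$ of setting aside a vertex with $\inf_se^{-\mu s}L(s)\geq c_0$. So \eqref{short} holds with $c_\eps=c_0e^{-\mu j}$, where $(1-c_0)^j\leq\eps$.

The law $\nu$ is stationary: running the dynamics for time $t$ adds $t$ to each $S_i$ and creates a new Poisson process in $(0,t)$. Run it from $T_\infty$ for the time $t$ given by $c_\eps e^{\mu t}=R+1$. The cell of a vertex $v\neq r$ can meet the new ball $B_R$ only if all $d(r,v)-1$ crossings between $r$ and $v$ have length at most $R$. This has probability at most $\eps^{d(r,v)-1}$. It is independent of the cell of $v$, whose mean size is at most $Ce^{\lambda t}\deg v$. Hence
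\[
\langle|B_R|\rangle_\nu\leq Ce^{\lambda t}\big(1+\eps^{-2}\langle\Phi\rangle_\nu\big),\qquad\Phi=\sum_{v\neq r}\eps^{d(r,v)} .
\]
It remains to find one $\eps$ with $\langle\Phi\rangle_\nu<\infty$. For $D<\infty$ take $\eps<1/D$.

For $D=\infty$ we bound the drift of $\Phi(T(t))$, with $\eps\leq1/2$. Let a vertex of degree $k$ at distance $d$ from the root pass $j$ of its children to the daughter further from the root. Then $\Phi$ changes by at most $\eps^{d+1}(1-j(1-\eps))$, which is not positive for $j\geq2$. For $k\geq3$ we keep only the terms $j=0$, $j=1$ and $j=k-1$. The vertex then contributes at most
\[
\eps^{d+1}\Big(kw_{1,k+1}+\eps kw_{2,k}+\big(1-(k-1)(1-\eps)\big)w_{2,k}\Big)\leq\eps^{d+1}\big((k-1)(w'+C\eps)+C\big),
\]
where, by \eqref{anncond}, $w'\in(0,w_r)$ and $C$ can be chosen independently of $\eps$. The last bound also holds for $k\leq2$. The root contributes $w_r(\eps-(1-\eps)\Phi)$. Since $k-1$ is the number of children, the total drift is at most $w_r\eps-(w_r-w'-C\eps)\Phi$. For small $\eps$, $\E\Phi(T(t))$ is therefore bounded in $t$. It dominates $\E\Phi(G_t)$, and monotone convergence completes the proof.
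\end{proof}

\begin{proof}[Proof of Theorem \ref{th:frac}]
By \eqref{vol} and Lemma \ref{l:diam}, almost surely $|T(t)|\leq e^{\lambda t+o(t)}$ and $\diam T(t)\leq e^{\mu t+o(t)}$. By Lemma \ref{l:mean}(ii), the root almost surely emits a cell whose size eventually exceeds $e^{(\lambda-\eps)t}$. It later emits one whose crossing is eventually longer than $e^{(\mu-\eps)t}$. The second cell separates the first from the root. Hence $|T(t)|=e^{\lambda t+o(t)}$ and $R_{T(t)}\geq e^{\mu t-o(t)}$. Putting $t=\tau_n$ gives the almost sure statements, and these imply $\E R_{T_n}\geq n^{\mu/\lambda-o(1)}$.

For the upper bound on the mean, let $0<\sigma<\lambda$. We claim that
\begin{equation}\label{lowtail}
\PP\big(N_k(t)\leq e^{\sigma t}\big)\leq Ce^{-ct},\qquad k=1,2 .
\end{equation}
Choose $\sigma'<\lambda$ and $\eps>0$ with $(1-2\eps)\sigma'>\sigma$. The cell has a leaf at time $\eps t$, except with probability at most $e^{-2w_{1,3}\eps t}$. Before time $2\eps t$ this leaf emits a Poisson number, of mean at least $c\eps t$, of cells with $\inf_se^{-\sigma's}N_2(s)\geq c$. For large $t$ one such cell suffices, which proves \eqref{lowtail}.

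By conditioning on the finitely many values of $T_{n_0}$, we may assume that the initial tree has any fixed large number $n_0$ of edges. At least $n_0/2$ of its non--root vertices have degree at most two. With $t=\sigma^{-1}\log n$ and $n_0$ large, \eqref{lowtail} and independence give $\PP(\tau_n>t)\leq C/n$. For any $\sigma''>\mu$, Lemma \ref{l:diam} now gives
\[
\E R_{T_n}\leq\E\diam T(t)+n\,\PP(\tau_n>t)\leq Cn^{\sigma''/\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ag}]
For $\alpha=1$ the tree is a half--line. By Theorems \ref{th:haus} and \ref{th:spec}, it remains to treat $\alpha<1$, $D=\infty$ and $1-\alpha/2\leq a\leq1$. A step from a tree with $j\geq2$ edges then attaches a leaf to a vertex of degree $k\geq2$ with weight $a(k-2)+1-\alpha\leq k-1$. It subdivides an edge with weight $1-a$ if the edge ends in a leaf, and with weight $\alpha$ otherwise. The total weight is $j-a$.

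Let $g(d)=\prod_{i=0}^{p-1}(d+i+1/\alpha)$, so that $(\alpha d+1)(g(d+1)-g(d))=\alpha p\,g(d)$, and let $\Psi_j=\sum_{v\neq r}g(d(r,v))$. A vertex at distance $d$ is moved one step away with weight at most $\alpha d+1$. A new vertex appears at the depth of the far end of the subdivided edge, or at that of the children of the vertex to which it is attached. Therefore
\[
\E\Psi_{j+1}\leq\Big(1+\frac{\alpha p+2}{j-1}\Big)\E\Psi_j .
\]
It follows that the height under $\nu_n$ has $p$-th moment at most $Cn^{\alpha p+2}$.

By \cite[Theorem 4.1]{ag}, the collections of outgrowths from different spine vertices are i.i.d. Given their sizes, the outgrowths are independent, and one of size $n$ has law $\nu_n$. Summing the distributions in that theorem shows that the total size $M$ at one spine vertex satisfies
\[
\E z^M=\alpha\int_0^1(1-zx)^{\alpha-1}dx=\frac{1-(1-z)^\alpha}z .
\]
So $\PP(M>x)$ is of order $x^{-\alpha}$. The hull of the first $R$ spine edges therefore has size $n_R=R^{1/\alpha+o(1)}$ almost surely. Here the upper bound is the Marcinkiewicz--Zygmund strong law and the lower bound comes from the largest summand. Given all sizes, this hull has an outgrowth higher than $n_R^{\alpha+\eps}$ with probability at most $Cn_R^{3-\eps p}$. For large $p$ this is summable, since $n_R\geq R$. So the hull has height $R^{1+o(1)}$, and Lemma \ref{l:hull} applies with $R=\lfloor e^{\alpha t}\rfloor$, $\lambda=1$ and $\mu=\alpha$.
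\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $I\subseteq\{4,5,\ldots\}$. A \emph{halving} is a split in which one daughter receives $\lfloor k/2\rfloor$ of the $k$ half--edges. It separates a uniform pair of distinct half--edges with probability $q_k=2\lfloor k/2\rfloor\lceil k/2\rceil/(k(k-1))\geq1/2$. Put $\eps_k=1/(10q_k)\leq1/5$ for $k\in I$, and $\eps_k=0$ otherwise. Let a vertex of degree $k$ halve at rate $\eps_k$ and attach at rate $k-\eps_k$, and allow no other splits. Then $w_k=k$, (G) holds and $\lambda=2$. For the path process and $f(x)=1/\deg x$ we have, at degree $k$,
\[
Af\leq-\frac{k-\eps_k}{k(k+1)}+\frac{3\eps_k}k\leq0 .
\]
Hence $\mu=0$ for every $I$. If $I$ is finite then (S) holds, and $d_H=\infty$ by Theorem \ref{th:haus}.

Next let $I$ contain all $k\geq k_0$. Start the path process from a uniform type of degree $k$. Let $y(t)$ be its mean size and $n_j(t)$ the mean number of particles of degree $j$. Proposition \ref{p:reduce} gives $y'=\frac1{10}\sum_{j\in I}n_j$. Also $\sum_{j\notin I}n_j\leq k_0\E Z_t(f)\leq k_0/k$. Therefore
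\[
(1-k_0/k)\,e^{t/10}\leq y(t)\leq e^{t/10}.
\]
All types of degree $2k_0$ can be reached from $o$, so $\E L(t)\geq ce^{t/10}$. The crossing between two given legs is covered by the crossings from these legs to a uniform leg, so $m_t1\leq2e^{t/10}$. Since halving rates are bounded, (F1) and (F2) hold with $U=1$ and $\beta=0$. Lemma \ref{l:mom} gives $\|L(t)\|_2\leq Ce^{t/10}$, and the Paley--Zygmund inequality gives $\PP(L(t)\geq ce^{t/10})\geq c$. The arguments in the proof of Theorem \ref{th:haus} now give $\ell(t)\geq e^{t/10-o(t)}$ and $|G_t|\leq e^{2t+o(t)}$. Thus $\limsup\log|B_R|/\log R\leq20$ almost surely.

Finally we alternate the two cases. The ball $B_R$ is determined by the first $R$ cells. Their sizes have a law which does not depend on $I$, and a $2$--cell of size $N$ has never contained a degree above $N+1$. So, for given $R$, changing $I$ beyond a large enough $k$ changes the law of $B_R$ by as little as we wish in total variation.

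Suppose that $I$ has been chosen up to $k_{n-1}$. Continue it provisionally with all integers if $n$ is even, and with none if $n$ is odd. Choose $R_n>n$ such that, with probability at least $1-2^{-n}$, the ratio $\log|B_{R_n}|/\log R_n$ is at most $21$ for even $n$ and at least $n$ for odd $n$. Then fix $I$ up to a $k_n>k_{n-1}$ so large that this probability is at least $1-2^{1-n}$ however $I$ is continued. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sl}]
Under (R), Lemma \ref{l:mean}(iii) applies to both processes. Let $\phi(t)=(1+t)^\kappa e^{\mu t}$ belong to the path process.

\emph{Convergence.} By Lemma \ref{l:sup}, the size of every non--root cell divided by $e^{\lambda t}$ converges almost surely. By dominated convergence the same holds for the cell of the root, with limit $\sum_ie^{-\lambda s_i}W_i$. Here $s_i$ are the emission times and the $W_i$ are i.i.d.\ with positive mean. Thus $e^{-\lambda t}|T(t)|$ has a limit in $(0,\infty)$, and so does $\phi(\tau_n)/(n^{\mu/\lambda}(\log n)^\kappa)$. It suffices to prove convergence of the space $X_t$ obtained from $T(t)$ by dividing distances by $\phi(t)$.

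For an integer $m$, the cells of the vertices of $T(m)$ partition $X_t$ for $t\geq m$. Their diameters are at most $\delta_m=e^{-\mu m}\max_{v\in T(m)}H_v$. Apply \eqref{diam} to the initial vertices and to the cells emitted by the root. For $b<b'<\mu$ and large $p$, this gives $\E\delta_m^p\leq Ce^{-p(\mu-b')m}$. Hence $\delta_m\to0$ almost surely.

Fix $m$. Up to an error $2\delta_m+o(1)$, the distance between points in the cells of $v$ and $v'$ is the sum of the rescaled lengths of the crossings between $v$ and $v'$. These finitely many lengths converge by Lemma \ref{l:sup}, and so do the masses of the cells. Let points of $X_t$ and $X_{t'}$ correspond if they have the same ancestor in $T(m)$. As $t,t'\to\infty$, this correspondence has distortion at most $4\delta_m+o(1)$, and the two measures can be coupled so that it has probability $1-o(1)$. Hence $X_t$ is almost surely Cauchy. Its limit $X$ is a real tree, since it is a limit of trees whose edge lengths tend to zero.

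Realize the convergence, along a sequence of times, inside one compact metric space. Along a subsequence, the cell of each $v\in\bigcup_mT(m)$ converges to a non--empty compact set $K_v\subseteq X$. These sets decrease along lines of descent. For $v\in T(m)$ they cover $X$ and satisfy $\diam K_v\leq e^{-\mu m}H_v$.

\emph{Upper bound on the dimension.} Let $q>\lambda/\mu\geq1$. For large $p$, \eqref{diam} gives
\[
\E\sum_{v\in T(m)}(\diam K_v)^q\leq Ce^{-q\mu m}\,\E\sum_{v\in T(m)}(\deg v)^{q'},\qquad q'=\theta q+q/p .
\]
If $\theta=0$, the last expectation is at most $Ce^{\lambda m}$ by \eqref{vol}. If $\theta=1$, then $a<\mu$, and we can choose $a'>a$ and $p$ with $q'a'<q\mu$. By \eqref{powers} and \eqref{vol} the expectation is then at most $C(1+m)e^{\max\{\lambda,q'a'\}m}$. In both cases the left hand side decays exponentially. So the dimension of $X$ is at most $q$.

\emph{Lower bound on the dimension.} Choose $c_1>0$ such that the limit $W$ of $L(t)/\phi(t)$ is at least $c_1$ with positive probability, and fix a large integer $u$. Let $v$ be a leaf at time $m$. Call a leaf $v'$ at time $m+u$ a \emph{successor} of $v$ if both $v'$ and its neighbour descend from $v$, and this neighbour has degree two and its crossing has $W\geq c_1$. The cells of the successors are disjoint from those of their neighbours. Hence the iterated successors of $v$ form a Galton--Watson tree, with finite variance.

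For the vertex process, the argument for \eqref{vol} gives $m_{t+2}(1,1)\geq c\,\E N_2(t)\geq ce^{\lambda t}$. Each leaf in the cell of $v$ at time $m+u-1$ yields a successor with probability bounded below. So the mean number of successors is at least $ce^{\lambda u}$, with $c$ independent of $u$.

Each infinite line of successors defines a point of $X$, the intersection of its sets $K_{v'}$. If two lines first differ in generation $i$, the crossing of a neighbour separates their points by at least $c_1e^{-\mu(m+iu)}$. Give such a pair of lines the distance $e^{-\mu ui}$. By a theorem of Hawkes \cite{hawkes}, for a supercritical Galton--Watson tree with mean $M$ and finite variance, the space of infinite lines then has dimension $\log M/(\mu u)$ almost surely on survival. On survival, $X$ therefore has dimension at least $\lambda/\mu+(\log c)/(\mu u)$.

The leaves of $T(m)$ start independent copies of this tree, and their number tends to infinity with $m$. So some copy survives almost surely. Letting $u\to\infty$ completes the proof.
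\end{proof}

\end{document}
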